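\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}

\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Pro}{\mathbf{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ltn}{\vartheta}
\newcommand{\e}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title{The Lov\'asz number of random circulant graphs:\\ a power saving and the constant at every density}
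\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Lov\'asz number of the random circulant graph on $n$ vertices in which each cyclic distance is an edge with probability $p$.
For $p=1/2$, its expectation was recently shown to be asymptotic to $\sqrt n$, with no rate of convergence.
We prove that the relative error is at most $n^{-c}$ for an absolute constant $c>0$, both in expectation and with overwhelming probability.
We also determine the leading constant, with the same error, for all $n^{-c}\le p\le 1-n^{-c}$.
It is given by an explicit Gaussian formula, which shows that for small $p$ the Lov\'asz number exceeds that of the Erd\H{o}s--R\'enyi graph by a factor of order $\sqrt{\log(1/p)}$.
The proof builds a dual certificate from the solution of a random nonlinear system.
We show that the inverse Jacobian of this system is delocalized, and then apply Stein's method.
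\end{abstract}

\section{Introduction}

The Lov\'asz number $\ltn(G)$ is the value of a semidefinite program attached to a graph $G$~\cite{lovasz}.
It can be approximated efficiently, although it lies between two NP-hard parameters: the independence number of $G$ and the chromatic number of the complement $\overline G$.

For the Erd\H{o}s--R\'enyi graph $G(n,p)$ with $p\le1/2$ and large average degree, $\ltn$ has order $\sqrt{n/p}$, by work of Juh\'asz~\cite{juhasz} and Coja-Oghlan~\cite{coja}.
The leading constant at $p=1/2$ was found only recently, by Potechin and Xu~\cite{px}, and equals one.

We consider random circulant graphs (RCGs), in which a single coin decides all pairs of vertices at a given cyclic distance (Definition~\ref{def:rcg}).
For $p=1/2$ and odd $n$, Bandeira, B\l{}asiok, Dmitriev, Faure, Kireeva and Kunisky~\cite{source} proved
\[
\sqrt n\le \E\ltn(G)\le C\sqrt{n\log\log n}
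\]
and conjectured that $\E\ltn(G)=(1+o(1))\sqrt n$; see also~\cite[Conjecture~18]{open}.
Chen, Hu, Hu, Wang and Yang~\cite{chen} proved this conjecture, and theirs is the strongest earlier result that we know of.
It is restricted to $p=1/2$, and it gives no rate, since a smoothing parameter is sent to zero only after $n\to\infty$.

Our main result has a power-saving error term and applies to general densities.
Let $Z$ be a standard Gaussian variable. For $p\in(0,1)$, define $t$ by $\Pro(Z>t)=p$, and set
\begin{equation}\label{eq:Lambda}
\alpha\coloneqq\E(Z-t)_+,\qquad \beta\coloneqq\E(t-Z)_+,\qquad \Lambda(p)\coloneqq\sqrt{\beta/\alpha}.
\end{equation}

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that the following holds for all large $n$.
If $n^{-c}\le p\le 1-n^{-c}$ and $G$ is an RCG of density $p$ on $n$ vertices, then with probability at least $1-n^{-\log n}$,
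\begin{equation}\label{eq:main}
(1-n^{-c})\Lambda(p)\sqrt n\le\ltn(G)\le(1+n^{-c})\Lambda(p)\sqrt n .
\end{equation}
The same bounds hold for $\E\ltn(G)$. For $p=1/2$,
\begin{equation}\label{eq:half}
\sqrt n\le\E\ltn(G)\le\sqrt n+n^{1/2-c}.
\end{equation}
\end{theorem}

Note that $\Lambda(p)\Lambda(1-p)=1$.
As $p\to0$ we have $\alpha\sim p/t$, $\beta\sim t$ and $t^2\sim2\log(1/p)$. Therefore
\[
\E\ltn(G)=(1+o(1))\sqrt{2n\log(1/p)/p}\qquad\text{for }n^{-c}\le p=o(1).
\]
Thus the agreement between RCGs and Erd\H{o}s--R\'enyi graphs at $p=1/2$ does not extend to small densities.

\medskip\noindent
\emph{Proof Strategy:}
Since $\ltn(G)\ltn(\overline G)=n$, it is enough to bound $\ltn(\overline G)$ from above at every density.
A dual certificate is a nonnegative vector whose Fourier transform is a negative constant on the edges of $G$.
The restricted isometry argument of~\cite{source} allows us to satisfy this condition only approximately (Lemma~\ref{lem:cert}).
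Our certificate is the positive part of a shift of $z$, where $(z,h)$ solves
\[
z=Q\big(\e\circ g(h)\big),\qquad h=Qf(z)+b.
\]
Here $Q$ is the cosine transform, $\e$ is a centered and smoothed edge indicator, $b$ is essentially the all-ones vector, $f$ is a smoothed positive part minus an affine function, and $g$ is a truncated identity.
The constant $\Lambda(p)$ appears once we know that the entries of $z$ are nearly Gaussian (Lemma~\ref{lem:gauss}) and that the truncation has little effect (Lemma~\ref{lem:trunc}).

A smoothed fixed-point equation with a Gaussian limit is also the basis of~\cite{chen}, and the certificate of~\cite{px} is likewise a nonnegative function of an auxiliary random object.
The normalization $\E f'=0$ that we impose comes from orthogonal approximate message passing~\cite{maping}, whose universality over a fixed number of iterations is studied in~\cite{dls}.
The analysis in~\cite{chen} expands the solution over trees. We work with the exact solution instead.
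Our main step, Lemma~\ref{lem:deloc}, shows that the response of the solution to a single coin is spread over many coordinates.
Its proof combines a self-improving inequality with a continuity argument, a scheme borrowed from local laws for random matrices~\cite{bk}.
Gaussian approximation then follows from Stein's method and Gaussian integration by parts, in the manner of~\cite{np}.
Each step loses only a fixed power of the smoothing parameter, so this parameter can be a negative power of $n$.

\section{Preliminaries}

\paragraph*{Notation}
We write $[N]=\{0,\dots,N-1\}$, and $e_m$ for the standard basis vectors.
The entrywise product is denoted by $\circ$, and functions and powers act on vectors entrywise.
For a family $f=(f_j)$ we write $f(z)=(f_j(z_j))_j$.
The operator and Frobenius norms are $\norm{\cdot}$ and $\norm{\cdot}_F$.
Throughout,
\[
N\coloneqq\lfloor n/2\rfloor+1,\qquad q\coloneqq1-p,\qquad s\coloneqq\sqrt{pq}.
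\]
For a vector $u$ with $N$ or $2N$ entries we put $\av{u}\coloneqq N^{-1}\sum_iu_i$.

\paragraph*{Parameters}
Let $\eta\coloneqq n^{-\delta}$ and $L\coloneqq\eta^{-1/4}$, where $\delta>0$ is a small absolute constant, and let $n$ be large.
We write $X\lesssim X'$ or $X=O_\eta(X')$ if $\abs X\le\eta^{-C}X'$, and $X=O_s(X')$ if $\abs X\le s^{-C}X'$.
The exponents $C$ are absolute and do not depend on $\delta$ or $c$.
Finitely many of them occur, and we choose first $\delta$ and then $c\ll\delta$ small in terms of them.
Thus $\log n$, $1/s$ and $L$ are all $\lesssim1$.
A term $O_\eta(N^{-1/36})$ is at most $\eta$, and a term $O_s(\eta^{1/16})$ is at most $\eta^{1/20}$.
Note also that $t,\alpha,\beta=O_s(1)$.

\begin{definition}
The \emph{Lov\'asz number} $\ltn(G)$ is the maximum of $\sum_{i,j}X_{ij}$ over positive semidefinite matrices $X$ of trace one that vanish on the edges of $G$.
\end{definition}

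\begin{definition}\label{def:rcg}
Let $\gamma\in\R^N$ be a standard Gaussian vector and $S\coloneqq\{k\in[N]:\gamma_k>t\}$, so that each $k$ lies in $S$ independently with probability $p$.
The \emph{RCG of density $p$} is the graph on $\Z_n$ in which distinct vertices $i,j$ are adjacent if $i-j\in\pm S$.
\end{definition}

For $p=1/2$ and odd $n$ this is the model of~\cite{source,chen}.
All random objects below are functions of $\gamma$, and $\partial_m\coloneqq\partial/\partial\gamma_m$.
Lipschitz constants refer to the Euclidean and Frobenius norms.

\paragraph*{Discrete Fourier Transform}
Let $F_{jk}=\exp(-2\pi ijk/n)$, and call $x\in\R^{\Z_n}$ \emph{even} if $x_k=x_{-k}$ for all $k$.
Every circulant graph satisfies $\ltn(G)\ltn(\overline G)=n$ by~\cite[Theorem~8]{lovasz}. By~\cite{mmp} (see also~\cite{source}), it also satisfies
\begin{equation}\label{eq:lp}
\ltn(G)=\max\Big\{\sum_kx_k:\ x\text{ even},\ x_0=1,\ Fx\ge0,\ x_k=0\text{ whenever $k$ is adjacent to $0$}\Big\}.
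\end{equation}
For $j,k\in[N]$, let $b_k=1/\sqrt2$ if $2k\equiv0\pmod n$ and $b_k=1$ otherwise, and set
\[
Q_{jk}\coloneqq\frac2{\sqrt n}\,b_jb_k\cos(2\pi jk/n).
\]
The map $x\mapsto\tilde x\coloneqq(b_kx_k)_{k\in[N]}$ identifies even vectors with $\R^N$.
It satisfies $\norm{\tilde x}_2^2=\norm x_2^2/2$ and $Q\tilde x=\widetilde{Fx}/\sqrt n$.
Hence $Q$ is symmetric and orthogonal. Moreover,
\begin{equation}\label{eq:Q}
Qb=\sqrt n\,b_0e_0,\qquad \abs{Q_{jk}}\le2/\sqrt N,\qquad \norm{Q\circ Q-\one\one^\top/N}=O(N^{-1/2}).
\end{equation}
The last bound holds because $Q_{jk}^2=\frac2nb_j^2b_k^2(1+\cos(4\pi jk/n))$ and the matrix $(\cos(4\pi jk/n))$ has norm at most $\sqrt{2n}$.
Together with the Poincar\'e inequality (Lemma~\ref{lem:conc}), it shows that every $O_\eta(1)$-Lipschitz map $u=u(\gamma)\in\R^N$ with $\norm u_\infty\lesssim1$ satisfies
\begin{equation}\label{eq:flat}
\E\big\langle\big((Q\circ Q)u-\E\av u\big)^2\big\rangle\lesssim1/N.
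\end{equation}

\paragraph*{Smoothing}
Define
\begin{align*}
\ell_0(x)&\coloneqq(x_+-px)/s,&\ell(x)&\coloneqq\E\ell_0(x+\eta Z),\\
\chi_0(x)&\coloneqq(p-\mathbb I\{x>t\})/s,&\chi(x)&\coloneqq\E\chi_0\big(\sqrt{1-\eta^2}\,x+\eta Z\big).
\end{align*}
The function $\ell'$ increases strictly from $-p/s$ to $q/s$, and $\abs{\ell-\ell_0}\le\eta/s$.
The function $\chi$ takes values in $[-q/s,p/s]$, and $\E\chi(Z)=0$.
The first two derivatives of $\ell$ and $\chi$ are $\lesssim1$.
Two standard Gaussians with correlation $\sqrt{1-\eta^2}$ are separated by $t$ with probability $O(\eta)$, so
\begin{equation}\label{eq:chi}
\E(\chi(Z)-\chi_0(Z))^2=O_s(\eta).
\end{equation}
Let $\tau$ be the solution of $x\tau-\tau'=\chi$ from Lemma~\ref{lem:stein}, and let $\kappa\coloneqq\tau\chi'$, so that $\kappa,\kappa'\lesssim1$.
Put $\e\coloneqq\chi(\gamma)$, $\kappa_m\coloneqq\kappa(\gamma_m)$ and $K\coloneqq\diag(\kappa_m)$.
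For $U$ of class $C^1$ with bounded gradient, Gaussian integration by parts gives
\begin{equation}\label{eq:ibp}
\E[\e_mU]=\E[\tau(\gamma_m)\,\partial_mU].
\end{equation}
In particular, $\bar\kappa\coloneqq\E\kappa(Z)$ equals $\E\chi(Z)^2$.
Since $\E\chi_0(Z)^2=1$, Jensen's inequality and~\eqref{eq:chi} give $1-O_s(\eta^{1/2})\le\bar\kappa\le1$.

Finally, let $g(x)\coloneqq L\tanh(x/L)$. Then
\begin{equation}\label{eq:g}
0<g'\le1,\qquad\abs{(gg')'}\le1,\qquad0\le xg(x)g'(x)\le g(x)^2,\qquad\abs{x-g(x)}\le\abs{xg(x)}/L.
\end{equation}
The second bound follows from $(\tanh\cdot\tanh')'=(1-\tanh^2)(1-3\tanh^2)$.
The third follows from concavity on $[0,\infty)$, and the fourth from $\tanh x\ge x/(1+x)$ for $x\ge0$.

\section{Proof of main theorem}

We begin with a form of weak duality that tolerates errors.

\begin{lemma}\label{lem:cert}
With probability at least $1-n^{-2\log n}$, the following holds for all $y\in\R^N$ with $y\ge0$ and all $\lambda_1,\lambda_2\in\R$.
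If $\xi$ is the restriction of $Q(y-\lambda_1b)+\lambda_2b$ to $S\cup\{0\}$, then
\[
\lambda_2\,\ltn(\overline G)\le\lambda_1\sqrt n+O_s(\log^2n)\norm\xi_2 .
\]
\end{lemma}

\begin{proof}
Let $x$ be optimal in~\eqref{eq:lp} for $\overline G$.
Then $\tilde x$ is supported on $S\cup\{0\}$, $Q\tilde x\ge0$, and $b^\top\tilde x=\ltn(\overline G)/2$. By~\eqref{eq:Q},
\[
0\le y^\top Q\tilde x\le\lambda_1\sqrt n/2-\lambda_2\ltn(\overline G)/2+\norm\xi_2\norm{\tilde x}_2 .
\]
We bound $\norm{\tilde x}_2$ as in~\cite{source}.
Since $\norm{Fx}_1=n$, the vector $u=Q(\tilde x-b_0e_0)$ satisfies $\norm u_1\le2\sqrt n$.
It is orthogonal to the rows of $Q$ indexed by $[N]\setminus S$.
By Hoeffding's inequality, this set has at least $qN/2$ elements, except with probability $e^{-q^2N/2}$.
Given its size it is uniform, so it can then be coupled to contain $\lceil qN/2\rceil$ independent uniform indices.
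Lemma~\ref{lem:rip} gives $\norm{\tilde x}_2\le1+\norm u_2=O_s(\log^2n)$ with the required probability.
\end{proof}

We now set up the system that produces $y$.
Given deterministic parameters $\rho\in[0,1-\eta]$ and $(t_j,\nu_j)_{j\in[N]}$, let $f_j(x)\coloneqq\rho\,\ell(x-t_j)-\nu_j$.
Consider the equations
\begin{equation}\label{eq:system}
z=Q\big(\e\circ g(h)\big),\qquad h=Qf(z)+b
\end{equation}
in the unknown $v=(z,h)\in\R^{2N}$. To describe their linearization, put
\begin{gather*}
M\coloneqq Q\diag(f'(z))Q,\qquad D\coloneqq\diag(\e\circ g'(h)),\qquad T\coloneqq(I-DM)^{-1},\qquad R\coloneqq MT,\\
\Delta\coloneqq\big(f'(z),\,\e\circ g'(h)\big)\in\R^{2N},\qquad
\cR\coloneqq\left[\begin{pmatrix}0&Q\\Q&0\end{pmatrix}-\diag(\Delta)\right]^{-1},\qquad
A\coloneqq\begin{pmatrix}Q\\M\end{pmatrix}.
\end{gather*}
Let $W\in\R^{2N\times N}$ consist of the last $N$ columns of $\cR$.

\begin{lemma}\label{lem:system}
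For all parameters and all $\gamma$, the system~\eqref{eq:system} has a unique solution, which depends smoothly on both.
The inverses above exist, $\norm T,\norm\cR\lesssim1$, the matrix $R$ is symmetric, and
\begin{equation}\label{eq:deriv}
W=\begin{pmatrix}QT\\R\end{pmatrix}=A+ADR,\qquad
\partial_mv=\chi'(\gamma_m)g(h_m)We_m,\qquad
\partial_m\cR=\cR\diag(\partial_m\Delta)\cR.
\end{equation}
In particular, $v$, $\Delta$ and $\cR$ are $O_\eta(1)$-Lipschitz functions of $\gamma$.
\end{lemma}

\begin{proof}
Consider any point $v$, and let $\omega=(q-p)/s$.
The concave function $1+\omega\lambda-\lambda^2$ equals $1$ at $0$ and vanishes at $-p/s$ and $q/s$.
It is therefore at least $\eta$ on $[-\rho p/s,\rho q/s]$, which contains the spectrum of $M$.
Also, $\lambda^2+\omega\lambda-1\le0$ on $[-q/s,p/s]$, which contains the spectrum of $D$.
For $x\in\R^N$, $y=Mx$ and $x'=Dy$, these facts give
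\[
\norm x_2^2+\omega x^\top y-\norm y_2^2\ge\eta\norm x_2^2,\qquad
\norm{x'}_2^2+\omega x'^\top y-\norm y_2^2\le0.
\]
Subtracting, we obtain
\[
\eta\norm x_2^2\le(x-x')^\top(x+x'+\omega y)\le3s^{-2}\norm{(I-DM)x}_2\norm x_2 .
\]
Hence $\norm T\le3/(s^2\eta)$.
Block elimination now shows that $\cR$ exists, that $\norm\cR\lesssim1$, and that $W=AT$.
We have $T=I+DR$, and $R$ is symmetric because $\cR$ is.

The system can be written as $(Qh-f(z),\,Qz-\e\circ g(h))=(Qb,0)$.
The left side has Jacobian $\cR^{-1}$ in $v$, so it is a diffeomorphism of $\R^{2N}$ by Lemma~\ref{lem:topo}(i).
The remaining claims follow by implicit differentiation.
\end{proof}

Call the parameters \emph{centered} if $\E\ell'(z_j-t_j)=0$ and $\E f_j(z_j)=0$ for every $j$.

\begin{lemma}\label{lem:center}
There is a connected set of centered parameters on which $\rho$ takes every value in $[0,1-\eta]$.
\end{lemma}

\begin{proof}
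For any parameters, $\norm z_2\le L\sqrt N/s$.
Since $\ell'$ is strictly increasing and changes sign, there is a unique $t_j^*$ with $\E\ell'(z_j-t_j^*)=0$.
Put $\nu_j^*=\rho\E\ell(z_j-t_j^*)$.
The map $(\rho,(t_j,\nu_j)_j)\mapsto(t_j^*,\nu_j^*)_j$ is continuous and has bounded range.
Apply Lemma~\ref{lem:topo}(ii) on a cube that contains this range.
\end{proof}

From now on the parameters are centered, and all estimates are uniform in them.
Then $\E h=b$ and $\E M=0$.
Since $f$ is $s^{-1}$-Lipschitz and $\E f(z)=0$, the bound on $\norm z_2$ gives $\norm h_2\lesssim\sqrt N$.
The variable $f_j'(z_j)$ has mean zero and lies in $[-\rho p/s,\rho q/s]$, so
\begin{equation}\label{eq:fprime}
\E f_j'(z_j)^2\le\rho^2pq/s^2\le1-\eta.
\end{equation}
Both $M_{km}=\sum_jQ_{kj}Q_{jm}f_j'(z_j)$ and $(M^2)_{kk}=\sum_jQ_{kj}^2f_j'(z_j)^2$ are $O_\eta(N^{-1/2})$-Lipschitz.
By Lemma~\ref{lem:conc}, there is an event $\Omega$ of probability at least $1-e^{-1/\eta}$ on which
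\begin{equation}\label{eq:Omega}
\max_{a,m}\abs{A_{am}}\lesssim N^{-1/2},\qquad\max_k\sum_mM_{km}^2\le1-\eta/2.
\end{equation}
The quantities that we estimate on $\Omega$ are always bounded by a fixed power of $N$, so the complement of $\Omega$ contributes negligibly to their expectations.

We measure the delocalization of $W$ by
\[
Y\coloneqq N^{-1/2}+\frac1N\E\sum_{a,m}W_{am}^4 .
\]
The next two lemmas prepare the bound on $Y$.
Call a random $N\times N$ matrix \emph{simple} if it is a product of $O(1)$ factors of the following kinds:
deterministic matrices of norm $\lesssim1$, and matrices $\diag(\varphi(z))$ or $\diag(\varphi(h))$, where the $\varphi_j$ are deterministic $C^1$ functions with $\varphi_j,\varphi_j'\lesssim1$.
For example, $M$ is simple.
Call a matrix \emph{admissible} if the factors $R$ and $K$ are also allowed.

\begin{lemma}\label{lem:expand}
Let $\chi_1$ be either $\chi$ or $\kappa-\bar\kappa$, and let $\tau_1$ be the solution of $x\tau_1-\tau_1'=\chi_1$ from Lemma~\ref{lem:stein}.
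For admissible $X$, put $\dot X_{ml}\coloneqq\tau_1(\gamma_m)\partial_mX_{ml}$. Then
\[
A\diag(\chi_1(\gamma))X=A\dot X+\cE,\qquad\text{where}\quad\E\sum_{a,l}\cE_{al}^4\lesssim1.
\]
\end{lemma}

\begin{proof}
Fix $a$ and $l$. Put $V_m=\tau_1(\gamma_m)A_{am}X_{ml}$ and $\dot A_{am}=\tau_1(\gamma_m)\partial_mA_{am}$. The product rule gives
\begin{equation}\label{eq:div}
\cE_{al}=\sum_m(\gamma_mV_m-\partial_mV_m)+(\dot AX)_{al}.
\end{equation}
By~\eqref{eq:deriv}, the Jacobian of $\gamma\mapsto Xe_l$ is a sum of $O(1)$ matrices of the form $X'\diag(u)X''$ with $\norm{X'},\norm{X''},\norm u_2\lesssim1$.
Its Frobenius norm is therefore $\lesssim1$.
Since also $\norm{\nabla A_{am}}_2\lesssim N^{-1/2}$ and $\tau_1,\tau_1'\lesssim1$, we get
\[
\norm V_2+\norm{\nabla V}_F\lesssim\max_m\abs{A_{am}}+N^{-1/2}.
\]
By Lemma~\ref{lem:meyer} and~\eqref{eq:Omega}, the sum in~\eqref{eq:div} has fourth moment $\lesssim N^{-2}$.

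The upper block of $\dot A$ is zero.
Column $m$ of its lower block is $\tau_1(\gamma_m)Q(f''(z)\circ\partial_mz\circ Qe_m)$, which has norm $\lesssim N^{-1/2}$.
Hence $\sum_{a,l}(\dot AX)_{al}^4\le\norm{\dot AX}_F^4\lesssim1$.
\end{proof}

\begin{lemma}\label{lem:trace}
If $J$ is simple, then
\[
\frac1N\E\sum_j\big(Q(TK-\bar\kappa I)JQ\big)_{jj}^2\lesssim Y^{1/2}.
\]
Consequently, $\frac1N\E\Tr(TKJ)=\frac{\bar\kappa}N\E\Tr J+O_\eta(Y^{1/4})$.
\end{lemma}

\begin{proof}
Since $T=I+DR$, the matrix in question equals
\[
Q\diag(\kappa(\gamma)-\bar\kappa)X_1+Q\diag(\chi(\gamma))X_2,\qquad X_1=JQ,\quad X_2=\diag(g'(h))RKJQ.
\]
Apply the upper block of Lemma~\ref{lem:expand} to both terms.
By Cauchy--Schwarz, the diagonals of the matrices $\cE$ contribute $\lesssim N^{-1/2}\le Y^{1/2}$.

We claim that row $m$ of $\dot X_1$ and of $\dot X_2$ has norm $\lesssim\norm{We_m}_\infty$.
Indeed, $\norm{\partial_mv}_\infty\lesssim\norm{We_m}_\infty$, so the same bound holds for $\norm{\partial_mJ}$ and $\abs{\partial_mg'(h_m)}$.
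It also holds for the norms of the two remaining expressions,
\[
e_m^\top\partial_mR=(We_m\circ\partial_m\Delta)^\top W\qquad\text{and}\qquad e_m^\top R\,\partial_mK=R_{mm}\kappa'(\gamma_m)e_m^\top.
\]
Thus $\E\norm{Q\dot X_i}_F^2\lesssim\sum_m\E\norm{We_m}_\infty^2\le NY^{1/2}$, which proves the first claim.
The second follows by Cauchy--Schwarz, because conjugation by $Q$ preserves the trace.
\end{proof}

The following lemma is the core of the argument.

\begin{lemma}\label{lem:deloc}
On the connected set of Lemma~\ref{lem:center} we have $Y\lesssim N^{-1/2}$.
\end{lemma}

\begin{proof}
Put $r_m=R_{mm}$, $\Gamma_m=(gg')'(h_m)$, $B=W\circ W$ and $\Delta'=(f''(z),\e\circ g''(h))$. By~\eqref{eq:deriv},
\[
\partial_m\Delta=\chi'(\gamma_m)\big[g'(h_m)\,(0,e_m)+g(h_m)\,\Delta'\circ We_m\big],
\]
and therefore
\[
\tau(\gamma_m)\,\partial_m\big[g'(h_m)R_{ml}\big]=\kappa_m\Gamma_mr_mR_{ml}+\kappa_m(gg')(h_m)\sum_iB_{im}\Delta_i'W_{il}.
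\]
Apply Lemma~\ref{lem:expand} with $X=\diag(g'(h))R$ to the identity $W=A+ADR$.
By~\eqref{eq:Omega} we may absorb the term $A$ into $\cE$. This gives
\begin{equation}\label{eq:W}
W=\cE+AK\diag(\Gamma\circ r)R+A'B^\top\diag(\Delta')W,\qquad\E\sum_{a,l}\cE_{al}^4\lesssim1,
\end{equation}
where $A'=AK\diag((gg')(h))$.
We have $\norm{A'}\lesssim1$, and on $\Omega$ the entries of $A'$ are $\lesssim N^{-1/2}$.

\smallskip
\emph{Step 1: a superlinear bound.} We show that
\begin{equation}\label{eq:step1}
Y\lesssim N^{-1/2}+(\E\av{r^2})^{4/3}+Y^{4/3}.
\end{equation}
For $a\in[2N]$ let
\[
w_a=\Big(\sum_mW_{am}^4\Big)^{1/2},\qquad
\zeta_a=\Big(\sum_l\cE_{al}^4\Big)^{1/2}+\av{r^2},\qquad
\omega_a=\sum_i(A'B^\top)_{ai}^2 .
\]
We work on $\Omega$.
Take the $\ell^4$ norm of row $a$ in~\eqref{eq:W}, and bound it by the $\ell^2$ norm in the last two terms. We obtain
\begin{equation}\label{eq:row}
w_a\lesssim\zeta_a+\omega_a.
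\end{equation}
The row sums of $B$ are $\lesssim1$, so every entry of $A'B^\top$ is $\lesssim N^{-1/2}$.
In addition, column $i$ of $A'B^\top$ has norm $\lesssim w_i$.
The column bound gives $\av\omega\lesssim\av{w^2}$, so by~\eqref{eq:row},
\begin{equation}\label{eq:first}
\av w\lesssim\av\zeta+\av{w^2}.
\end{equation}
For $\lambda>0$, split $\omega_a=\omega_a'+\omega_a''$, where $\omega_a'$ collects the columns $i$ with $w_i\le\lambda$.
The entry bound gives $\omega_a'\lesssim1$ and the column bound gives $\av{\omega'}\lesssim\lambda\av w$.
There are at most $N\av w/\lambda$ other columns, so $\omega_a''\lesssim\av w/\lambda$.
With $\lambda=\av w^{1/3}$ this yields
\[
\av{\omega^2}\lesssim\lambda\av w+\av w^2/\lambda^2\lesssim\av w^{4/3}.
\]
Combining this with~\eqref{eq:row} and~\eqref{eq:first},
\begin{equation}\label{eq:second}
\av{w^2}\lesssim\av{\zeta^2}+\av{\zeta^2}^{2/3}+\av{w^2}^{4/3}.
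\end{equation}
By Lemma~\ref{lem:system}, $\av{w^2}$ and $\av{r^2}$ are $\lesssim1$ and $O_\eta(N^{-1/2})$-Lipschitz, so their variances are $\lesssim1/N$.
Hence $\E[\av{w^2}^2]\lesssim Y^2+1/N$ and $\E\av{\zeta^2}\lesssim(\E\av{r^2})^2+1/N$.
Taking expectations in~\eqref{eq:second} and using Jensen's inequality proves~\eqref{eq:step1}.

\smallskip
\emph{Step 2: the diagonal.} We show that if $C_1$ is a large enough absolute constant and $Y\le\eta^{C_1}$, then
\begin{equation}\label{eq:step2}
\E\av{r^2}\lesssim Y,
\end{equation}
with an implied exponent that does not depend on $C_1$.
Let $\mu=\E r$ and $\bar\mu=\av{\mu^2}^{1/2}$.
Since $\partial_mr_k=(Be_k)^\top\partial_m\Delta$, we have $\norm{\nabla r_k}_2\lesssim\norm{Be_k}_2$.
The Poincar\'e inequality gives $\E\av{(r-\mu)^2}\lesssim Y$, so it remains to bound $\bar\mu$.

Let $P_{km}=M_{km}\kappa_m\Gamma_mR_{mk}$.
By Cauchy--Schwarz, the absolute row and column sums of $P$ are $\lesssim1$, so $\norm P\lesssim1$.
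The last term of~\eqref{eq:W} has Frobenius norm $\lesssim\norm B_F$.
The diagonal of the lower block of~\eqref{eq:W} therefore gives $\E\av{(r-Pr)^2}\lesssim Y$.
For the deterministic vector $u=(\E P)\mu$, it follows that
\begin{equation}\label{eq:u}
\av{(\mu-u)^2}\lesssim Y\qquad\text{and hence}\qquad\av{(u-(\E P)u)^2}\lesssim Y.
\end{equation}
On $\Omega$ the rows of $P$ have norm $\lesssim N^{-1/2}$, so $\norm u_\infty\lesssim\bar\mu$.

With $U=\diag(u)$, the symmetry of $M$ and of $R=MT$ gives
\[
u^\top Pu=\Tr(TKJ),\qquad J=\diag(\Gamma)\,UMUM.
\]
We may assume that $\bar\mu>0$, and then $J/\bar\mu^2$ is simple.
On $\Omega$, by~\eqref{eq:g} and~\eqref{eq:Omega},
\[
\abs{\Tr J}\le\sum_{k,m}\abs{u_ku_m}M_{km}^2\le(1-\eta/2)\norm u_2^2 .
\]
Using~\eqref{eq:u}, Lemma~\ref{lem:trace} and $\bar\kappa\le1$, we find
\[
\av{u^2}\le\frac1N\E u^\top Pu+O_\eta(\bar\mu Y^{1/2})\le(1-\eta/2)\av{u^2}+O_\eta\big(\bar\mu^2Y^{1/4}+\bar\mu Y^{1/2}\big).
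\]
Thus $\bar\mu^2\lesssim\bar\mu^2Y^{1/4}+\bar\mu Y^{1/2}+Y$.
For large $C_1$ the first term on the right can be absorbed, and~\eqref{eq:step2} follows.

\smallskip
\emph{Step 3: continuity.}
By~\eqref{eq:step1} and~\eqref{eq:step2}, if $Y\le\eta^{C_1}$ then $Y\le\eta^{-C}(N^{-1/2}+Y^{4/3})$.
For large $C_1$, this implies $Y\le2\eta^{-C}N^{-1/2}$.
Hence $Y$ takes no value in the interval $(2\eta^{-C}N^{-1/2},\eta^{C_1}]$, which is nonempty for small $\delta$.
By dominated convergence, $Y$ is continuous in the parameters.
At $\rho=0$ we have $M=0$ and $W=A$, so $Y=N^{-1/2}+O(1/N)$ lies below this interval.
It therefore stays below the interval on the whole connected set.
\end{proof}

We now fix a point of this set with $\rho=1-\eta$. Define
\[
\sigma^2\coloneqq\bar\kappa\E\av{g(h)^2},\qquad H\coloneqq\diag(g(h)^2),\qquad f_*(x)\coloneqq\frac{(x-\sigma t)_+-px-\sigma\alpha}s .
\]
Note that $\E f_*(\sigma Z)=0$.
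Let $d_j$ be the $2$-Wasserstein distance between $z_j$ and $\sigma Z$, that is, their smallest $L^2$ distance over all couplings.

\begin{lemma}\label{lem:gauss}
We have $1/8\le\sigma^2\le L^2$, $\av{d^2}\lesssim N^{-1/12}$, and $\E\av{(f(z)-f_*(z))^2}=O_s(\eta)$.
\end{lemma}

\begin{proof}
Since $\E f(z)=0$, $\abs{f_j'}\le1/s$ and $\abs{\e_m}\le1/s$,
\begin{equation}\label{eq:h2}
\E\av{h^2}=\av{b^2}+\E\av{f(z)^2}\le1+s^{-2}\E\av{z^2}\le1+s^{-4}\E\av{g(h)^2}.
\end{equation}
Suppose that $\E\av{g(h)^2}\le1/4$.
Then~\eqref{eq:g} and~\eqref{eq:h2} give $\E\av{g(h)}\ge\av b-O_s(1/L)>1/2$, which contradicts Cauchy--Schwarz.
As $1/2\le\bar\kappa\le1$ and $\abs g\le L$, the bounds on $\sigma$ follow.

Next we derive an approximate Stein identity.
Let $\psi_j$ be $C^1$ functions with $\psi_j,\psi_j'\lesssim1$.
Let $u=u(\gamma)\in\R^N$ be $C^1$, with bounded derivatives and $\norm u_2\lesssim\sqrt N$.
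Write $\hat u=Q(\psi(z)\circ u)$ and $\Theta_j=(QTKHQ)_{jj}$.
By~\eqref{eq:system}, \eqref{eq:ibp} and~\eqref{eq:deriv},
\begin{align*}
\E\sum_jz_j\psi_j(z_j)u_j&=\E\sum_m\e_mg(h_m)\hat u_m\\
&=\E\sum_m\kappa_m(gg')(h_m)R_{mm}\hat u_m+\E\sum_j\Theta_j\psi_j'(z_j)u_j+N\,\Xi,
\end{align*}
where
\[
\Xi=\frac1N\E\sum_m\tau(\gamma_m)g(h_m)\big(Q(\psi(z)\circ\partial_mu)\big)_m .
\]
By Lemma~\ref{lem:deloc}, $N^{-1}\E\sum_mR_{mm}^2\le Y^{1/2}\lesssim N^{-1/4}$.
By Lemma~\ref{lem:trace} with $J=H$ and by~\eqref{eq:flat}, also $\E\av{(\Theta-\sigma^2)^2}\lesssim N^{-1/4}$.
Cauchy--Schwarz now gives
\begin{equation}\label{eq:steinid}
\E\big\langle\big(z\circ\psi(z)-\sigma^2\psi'(z)\big)\circ u\big\rangle=\Xi+O_\eta(N^{-1/8}).
\end{equation}

Take $u=\one$, so that $\Xi=0$, and let each $\psi_j$ be the solution in Lemma~\ref{lem:stein} for an arbitrary $1$-Lipschitz function $\varphi_j$.
This shows that the $1$-Wasserstein distances $d_j'$ between $z_j$ and $\sigma Z$ satisfy $\av{d'}\lesssim N^{-1/8}$.
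Under an optimal coupling, $X_j=z_j-\E z_j-\sigma Z$ has $\E\abs{X_j}\le2d_j'$.
It also has $\E X_j^4\lesssim1$ by Lemma~\ref{lem:conc}, so H\"older's inequality gives $\E X_j^2\lesssim(d_j')^{2/3}$.
Moreover, $(Q\E z)_m=\E[\kappa_m(gg')(h_m)R_{mm}]$ by~\eqref{eq:ibp}, so $\av{(\E z)^2}\lesssim N^{-1/4}$.
Together these give $\av{d^2}\lesssim N^{-1/12}$.

For the last claim, call $j$ \emph{good} if $d_j\le N^{-1/36}$.
The other indices form a fraction $\lesssim N^{-1/36}$.
Since $\E(f_j(z_j)-f_*(z_j))^2\lesssim1+d_j^2$ for every $j$, they contribute $O_\eta(N^{-1/36})$.
For good $j$, the centering condition gives
\[
\Pro\big(\sqrt{\sigma^2+\eta^2}\,Z>t_j\big)-p=s\E\ell'(\sigma Z-t_j)=O_\eta(N^{-1/36}).
\]
The Gaussian quantile function has derivative $O(1/(x(1-x)))$ at $x$, so $t_j=\sigma t+O_s(\eta)$.
Hence $f_j-\rho f_*$ is constant up to a uniform error $O_s(\eta)$.
This constant is itself $O_s(\eta)$, because $\E f_j(z_j)=0$ and $\abs{\E f_*(z_j)}\le d_j/s$.
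Thus $\abs{f_j-f_*}\le O_s(\eta)+\eta\abs{f_*}$, and the good indices contribute $O_s(\eta^2L^2)=O_s(\eta)$.
\end{proof}

It remains to remove the truncation. We do this by bounding a truncated moment of $h$ of order $5/2$.

\begin{lemma}\label{lem:trunc}
We have $\E\av{h^2}=O(1)$ and $\E\av{(h-g(h))^2}=O(\eta^{1/8})$.
\end{lemma}

\begin{proof}
Let $\varphi(x)=x(1+g(x)^2)^{1/4}$ and $a_k=(1+g(h_k)^2)^{1/4}$.
By~\eqref{eq:g}, $0\le\varphi'(h_k)\le\frac32a_k$. Also $\varphi',\varphi''\lesssim1$.
Let $\psi_j$ be the solution of $x\psi_j-\sigma^2\psi_j'=f_j-\E f_j(\sigma Z)$ from Lemma~\ref{lem:stein}, and put $\Psi=Q\diag(\psi(z))Q$.

Apply~\eqref{eq:steinid} with $u=Q\varphi(h)$. By~\eqref{eq:deriv},
\[
\Xi=\frac1N\E\Tr(TKJ),\qquad J=H\Psi\diag(\varphi'(h))M,
\]
and $J$ is simple.
We have $f(z)^\top u=(h-b)^\top\varphi(h)$ and $\abs{\E f_j(\sigma Z)}\le d_j/s$.
Lemmas~\ref{lem:trace}--\ref{lem:gauss} therefore give
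\begin{equation}\label{eq:moment}
\E\av{(h-b)\circ\varphi(h)}=\frac{\bar\kappa}N\E\sum_{k,m}g(h_m)^2\varphi'(h_k)\Psi_{km}M_{km}+o(1).
\end{equation}
We use $g(h_m)^2a_k\le\frac45a_m^5+\frac15a_k^5$, the symmetry of $\Psi$ and $M$, Cauchy--Schwarz and~\eqref{eq:Omega}.
On $\Omega$, the absolute value of the double sum is then at most
\begin{equation}\label{eq:schur}
\frac32\sum_ka_k^5\sum_m\abs{\Psi_{km}M_{km}}\le\frac32\sum_ka_k^5\sqrt{(\Psi^2)_{kk}}\le\frac32\sum_ka_k^5\Big(\frac14+(\Psi^2)_{kk}\Big).
\end{equation}
The diagonal of $\Psi^2$ is $(Q\circ Q)\psi(z)^2$.
By~\eqref{eq:flat}, replacing its entries by $\E\av{\psi(z)^2}$ changes our bound on~\eqref{eq:moment} by $o(1)$.

To estimate this constant, expand $f_j(\sigma x)=\sum_{i\ge0}c_i\mathrm{He}_i(x)$ in monic Hermite polynomials. Then
\[
\sigma\psi_j(\sigma x)=\sum_{i\ge1}c_i\mathrm{He}_{i-1}(x),\qquad\sigma f_j'(\sigma x)=\sum_{i\ge1}ic_i\mathrm{He}_{i-1}(x).
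\]
It follows that $\E\psi_j(\sigma Z)^2\le(\E f_j'(\sigma Z))^2+\frac14\E f_j'(\sigma Z)^2$.
Replacing $\sigma Z$ by $z_j$ costs $O_\eta(d_j)$ on each side.
By centering and~\eqref{eq:fprime}, we conclude that $\E\av{\psi(z)^2}\le\frac14+o(1)$.

Now~\eqref{eq:moment} and~\eqref{eq:schur} give
\[
\E\av{(h^2-\abs h)\circ a}\le\tfrac34\E\av{a^5}+1\le\tfrac34\E\av{(1+h^2)\circ a}+1.
\]
Rearranging, $\frac14\E\av{h^2\circ a}\le\E\av{(1+\abs h)^{3/2}}+1\le\frac18\E\av{h^2}+O(1)$.
Since $a_k\ge1$, we get $\E\av{h^2}\le\E\av{h^2\circ a}=O(1)$.
Finally, \eqref{eq:g} and $\abs g\le L$ give $(h_k-g(h_k))^2\le L^{-1/2}h_k^2a_k$, and $L^{-1/2}=\eta^{1/8}$.
\end{proof}

We can now assemble the certificate.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first identify $\sigma$.
We have $\Cov((Z-t)_+,Z)=p$ and $\Cov((Z-t)_+,(t-Z)_+)=-\alpha\beta$, so $\Var((Z-t)_+)=p-\alpha\beta$. Therefore
\[
\E f_*(\sigma Z)^2=\sigma^2(p-\alpha\beta-p^2)/s^2=\sigma^2(1-\alpha\beta/s^2).
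\]
By Lemma~\ref{lem:trunc}, $\sigma=O(1)$ and $\sigma^2=\E\av{h^2}+O_s(\eta^{1/16})$.
By the equality in~\eqref{eq:h2} and Lemma~\ref{lem:gauss}, $\E\av{h^2}=1+\E f_*(\sigma Z)^2+O_s(\eta^{1/2})$.
Comparing these expressions, we obtain
\begin{equation}\label{eq:sigma}
\frac{\sigma^2\alpha\beta}{s^2}=1+O_s(\eta^{1/16}),\qquad\text{so}\qquad\frac{\sigma\alpha}s=\frac{1+O_s(\eta^{1/16})}{\Lambda(p)}.
\end{equation}
This also shows that $\Lambda(p)=\beta/\sqrt{\alpha\beta}=O_s(1)$.

Apply Lemma~\ref{lem:cert} with $y=(z-\sigma t\one)_+$, $\lambda_1=\sigma\alpha$ and $\lambda_2=s$.
Since $y=\sigma\alpha\one+pz+sf_*(z)$, the system~\eqref{eq:system} gives
\[
Q(y-\sigma\alpha b)+sb=(p\e+s\one)\circ g(h)+s\big(h-g(h)\big)+sQ\big(f_*(z)-f(z)\big)+\sigma\alpha\,Q(\one-b).
\]
For $k\in S$ we have $p\chi_0(\gamma_k)=-s$.
Treating the index $0$ separately in the first term, we get
\[
\norm\xi_2\le L\norm{\chi(\gamma)-\chi_0(\gamma)}_2+\norm{h-g(h)}_2+\norm{f_*(z)-f(z)}_2+O_s(L).
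\]
By~\eqref{eq:chi} and Hoeffding's inequality, the first term is $O_s(\eta^{1/4}\sqrt N)$, except with probability $e^{-\sqrt N}$.
The next two terms have expectation $O_s(\eta^{1/16}\sqrt N)$ by Lemmas~\ref{lem:gauss} and~\ref{lem:trunc}.
They are $O_\eta(1)$-Lipschitz, so each exceeds its mean by $\eta\sqrt N$ with probability at most $e^{-\sqrt N}$.
Lemma~\ref{lem:cert} and~\eqref{eq:sigma} now show that, with probability at least $1-2n^{-2\log n}$,
\begin{equation}\label{eq:upper}
\ltn(\overline G)\le\big(1+O_s(\eta^{1/16}\log^2n)\big)\frac{\sqrt n}{\Lambda(p)}\le(1+n^{-2c})\frac{\sqrt n}{\Lambda(p)}.
\end{equation}

Since $\ltn(G)=n/\ltn(\overline G)$, this gives $\ltn(G)\ge(1-n^{-2c})\Lambda(p)\sqrt n$.
The graph $\overline G$ is distributed as an RCG of density $q$, and $\Lambda(q)=1/\Lambda(p)$.
Applying~\eqref{eq:upper} to it gives $\ltn(G)\le(1+n^{-2c})\Lambda(p)\sqrt n$ with the same probability.
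This proves~\eqref{eq:main}.
The bounds on $\E\ltn(G)$ follow because $1\le\ltn(G)\le n$ always.
For $p=1/2$ we have $\Lambda(p)=1$, which gives the upper bound in~\eqref{eq:half}.
The lower bound is that of~\cite{source}: the graphs $G$ and $\overline G$ have the same law, and $\ltn(G)+\ltn(\overline G)\ge2\sqrt n$.
\end{proof}

\section{Discussion}

The exponent $c$ given by our proof is small, and we have not computed it.
We expect the true error to be much smaller.
Heuristically, each of the roughly $n/2$ coins moves $\ltn(G)$ by about $n^{-1/2}$, which suggests fluctuations of constant order.
At $p=1/2$ there is also the identity $\E\ltn-\sqrt n=\frac12\E[(\ltn-\sqrt n)^2/\ltn]$, recorded in~\cite{chen}.
Together these lead to the following conjecture.

\begin{conjecture}
If $G$ is an RCG of density $1/2$, then $\Var\ltn(G)=O(1)$ and $\E\ltn(G)=\sqrt n+O(n^{-1/2})$.
\end{conjecture}

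We also leave open how far below $p=n^{-c}$ the approximation $\Lambda(p)\sqrt n$ remains valid.

\paragraph*{Other groups}
The group $\Z_n$ entered the proof only through the product formula, the program~\eqref{eq:lp} and the listed properties of $Q$.
For an abelian group of odd order, the same facts hold when $Q$ is built from the real parts of the characters.
Theorem~\ref{thm:main} therefore holds for random Cayley graphs of all such groups.

\paragraph*{Paley graph}
The local subgraphs of Paley graphs are circulant, and the computations in~\cite{mmp} suggest that their Lov\'asz numbers behave like those of RCGs of density $1/2$.
Our proof uses the independence of the coins throughout, so it gives no bound for these deterministic graphs.

\section{Useful inequalities and tools}

\begin{lemma}[Concentration, {\cite[Theorems~2.8, 3.20 and~5.6]{blm}}]\label{lem:conc}
Let $\gamma$ be a standard Gaussian vector and let $U$ be $\lambda$-Lipschitz. Then, for all $x\ge0$,
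\[
\Var U(\gamma)\le\E\norm{\nabla U(\gamma)}_2^2\quad\text{(Poincar\'e)},\qquad
\Pro\big(U(\gamma)-\E U(\gamma)\ge\lambda x\big)\le e^{-x^2/2}.
\]
If $X$ is a sum of $N$ independent variables with values in $[0,1]$, then $\Pro(X-\E X\ge xN)\le e^{-2x^2N}$ (Hoeffding).
\end{lemma}

\begin{lemma}[Stein's equation, {\cite[Lemma~2.4]{cgs}} after rescaling]\label{lem:stein}
Let $\sigma>0$ and let $\varphi$ be Lipschitz.
The equation $x\psi-\sigma^2\psi'=\varphi-\E\varphi(\sigma Z)$ has a unique bounded solution $\psi$, which is $C^1$ and satisfies
\[
\norm\psi_\infty\le2\norm{\varphi'}_\infty,\qquad\norm{\psi'}_\infty\le\norm{\varphi'}_\infty/\sigma.
\]
\end{lemma}

\begin{lemma}[Meyer's inequality, {\cite[Section~1.5]{nualart}}]\label{lem:meyer}
There is a constant $C$, independent of $N$, such that every $C^1$ map $V\colon\R^N\to\R^N$ with bounded derivative satisfies
\[
\E\Big(\sum_m\big(\gamma_mV_m(\gamma)-\partial_mV_m(\gamma)\big)\Big)^4\le C\big(\E\norm{V(\gamma)}_2^4+\E\norm{\nabla V(\gamma)}_F^4\big).
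\]
\end{lemma}

\begin{lemma}[Restricted isometry, {\cite[Theorem~12.31]{fr}} with {\cite[Theorem~11]{cm}}]\label{lem:rip}
There is an absolute constant $C$ with the following property.
Let $Q$ be an $N\times N$ orthogonal matrix with $\abs{Q_{jk}}\le2/\sqrt N$, and choose $m$ of its rows independently and uniformly, where $C\log^4N\le m\le N$.
With probability at least $1-N^{-\log^3N}$, every $u$ orthogonal to these rows satisfies
\[
\norm u_2\le\frac{C\log^2N}{\sqrt m}\norm u_1 .
\]
\end{lemma}

\begin{lemma}[Hadamard~\cite{hadamard}; Browder~\cite{browder}, see also~\cite{solan}]\label{lem:topo}
(i) A smooth map $\R^d\to\R^d$ whose Jacobian is everywhere invertible, with uniformly bounded inverse, is a diffeomorphism.

(ii) Let $I$ be a compact interval, $\mathcal B\subset\R^d$ a closed cube, and $\Phi\colon I\times\mathcal B\to\mathcal B$ a continuous map.
Then the set $\{(\rho,x):\Phi(\rho,x)=x\}$ has a connected component whose projection to $I$ is onto.
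\end{lemma}

\end{document}
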